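# A Short Proof That the Intersection of Two Halfspaces Has High Threshold Degree

Claude

*Autonomous unpublished manuscript*

## Abstract

Sherstov (2009) constructed two halfspaces on $\{0,1\}^n$ whose intersection has threshold degree $\Theta(\sqrt n)$, and showed that the intersection of two majority functions has threshold degree $\Theta(\log n)$. We give a short elementary proof of both theorems, for the same functions and with explicit constants. The lower bounds use neither rational approximation nor linear programming duality.

The proof has two steps. First, every nonzero bivariate polynomial of degree $d$ is dominated by one of its monomials at some point $(36^a,36^b)$ with $0\le a,b\le d$, and a monomial cannot be negative on exactly one quadrant. Second, averaging over residue classes turns a polynomial for the two halfspaces into a bivariate one. With further work, the method also recovers the later bound of $\Omega(n)$ for explicit halfspaces.

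## 1 Introduction

A real polynomial *sign-represents* a function $f\colon\{-1,+1\}^n\to\{-1,+1\}$ if it is positive on $f^{-1}(+1)$ and negative on $f^{-1}(-1)$. The smallest degree at which this is possible is the *threshold degree* $\deg_\pm(f)$. Upper bounds on this quantity give PAC learning algorithms, and lower bounds have applications in circuit and communication complexity.

Halfspaces have threshold degree at most $1$, so it is natural to ask what a single conjunction can do. Minsky and Papert [11] showed that the intersection of two majorities has unbounded threshold degree. Beigel, Reingold, and Spielman [3] bounded it by $O(\log n)$, and O'Donnell and Servedio [13] proved a lower bound of $\Omega(\log n/\log\log n)$. Sherstov [15] closed this gap and obtained $\Omega(\sqrt n)$ for halfspaces with larger weights. He later raised the bound to $\Omega(n)$, first for random halfspaces [16] and then for explicit ones [17].

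The proofs in [15, 16, 17] all pass through rational approximation. A structural theorem, proved by duality, converts a sign-representation of $f\wedge f$ into a rational approximant for $f$. A second dual argument, with estimates of infinite products, rules out the approximant. Later work on sign-rank [4, 5] builds on the same analysis. We show that both of these arguments can be replaced by a few lines about the coefficients of a polynomial.

### 1.1 Results for intersections of two halfspaces

As in [15], the value $-1$ means "true," and $f\wedge g$ is the conjunction of $f$ and $g$ on disjoint sets of variables. The *canonical halfspace* on $n^2$ variables is
$$
f_n(x)=\operatorname{sgn}\Bigl(1+\sum_{i=1}^n\sum_{j=1}^n 2^i x_{ij}\Bigr),\qquad x\in\{-1,+1\}^{n\times n}.
$$
The majority function $\mathrm{MAJ}_n$ is $+1$ when $\sum x_i>0$ and $-1$ otherwise. Logarithms are to base $2$ unless indicated. The next two statements are Theorems 1.8 and 1.10 of [15], together with the matching upper bounds.

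**Theorem 1.1** (Two halfspaces). *For all $n\ge2$,*
$$
n/6\le\deg_\pm(f_n\wedge f_n)\le 4\bigl(n+1+\lceil\log n\rceil\bigr).
$$

**Theorem 1.2** (Two majorities). *For all $n\ge2$,*
$$
\log_{36}\lfloor n/2\rfloor<\deg_\pm(\mathrm{MAJ}_n\wedge\mathrm{MAJ}_n)\le 4\lceil\log n\rceil+8 .
$$

Sections 2–5 prove these theorems from first principles. Section 6, which is not needed for them, applies the method to two further results: Theorem 1.9 of [15] and Theorem 1.4 of [17].

**Theorem 1.3** (Mixed intersection). $\deg_\pm(f_n\wedge\mathrm{MAJ}_{\lceil\sqrt n\rceil})=\Theta(\sqrt n)$.

**Theorem 1.4** (Linear lower bound). *A halfspace $h_n$ on $n$ variables with $\deg_\pm(h_n\wedge h_n)=\Omega(n)$ can be constructed in time polynomial in $n$.*

The direct product theorems and the rational approximation bounds of [15] are of independent interest. We neither use nor reprove them.

### 1.2 Our techniques

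*A dominant monomial.* Suppose that $q(s,t)=\sum c_{ij}s^it^j$ is negative on exactly one of the four quadrants of a grid. Then the product of the four values $q(\pm s,\pm t)$ is negative. For a monomial, this product is positive. It therefore suffices to find one grid point at which a single monomial outweighs all the others together. We choose the monomial first, by maximizing $|c_{ab}|\,6^{a^2+b^2}$. The point is then $(36^a,36^b)$.

Domination by one monomial is called *lopsidedness* in the theory of amoebas [14]. Selecting a term by comparison with a fixed sequence is the classical device of Wiman–Valiron theory [7, 8]. The closest argument we know on sign-representation is due to Bun and Juvekar [4, §1.1]. They use the parity of the lowest homogeneous part to show that no polynomial sign-represents a quadrant arbitrarily close to the origin, and for a quantitative version they appeal to [12, 15]. To our knowledge, the degree bound has not been derived from a dominant monomial before.

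*Averaging.* To reach two variables, we need a random input on which the linear form of the halfspace takes a prescribed value $z$, and whose low-order moments are polynomials in $z$. This idea is Sherstov's [15, §4.2], and its formulation with residue classes follows [16, 17]. The construction in [15] is an inductive process on vector-valued carries. We observe that for the canonical halfspace, the uniform distribution on a residue class already has the required moments, by uniqueness of binary expansion.

## 2 Preliminaries

The substitution $x_i=2u_i-1$ preserves degrees, so we pass freely between the domains $\{-1,+1\}^n$ and $\{0,1\}^n$. Polynomials on $\{0,1\}^n$ are taken to be multilinear, and $|u|$ is the Hamming weight of $u$.

A distribution on $\{0,1\}^m$ is *$d$-wise uniform* if every set of at most $d$ coordinates is uniformly distributed. A polynomial of degree at most $d$ has the same expectation under such a distribution as under the uniform one.

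We need symmetrization in the following form.

**Fact 2.1** (Minsky and Papert [11]). *Let $p(u,v)$ be a polynomial of degree at most $d$ on $\{0,1\}^m\times\{0,1\}^r$, where $m\geq 0$. There is a polynomial $P(u,h)$ of total degree at most $d$ that, for $h=0,1,\dots,r$, equals the average of $p(u,v)$ over all $v$ of weight $h$.*

*Proof.* The average of $\prod_{j\in S}v_j$ is $\binom{h}{|S|}\big/\binom{r}{|S|}$, a polynomial in $h$ of degree $|S|$. ∎

## 3 Sign-representation of a quadrant

The following theorem takes the place of all the rational approximation in [15].

**Theorem 3.1.** *Let $q(s,t)$ be a real polynomial of degree at most $d$ in each variable. Then there are $s,t\in\{1,36,36^2,\dots,36^d\}$ such that*
$$
q(s,t)\,q(-s,t)\,q(s,-t)\,q(-s,-t)\ge0 .
$$

*Proof.* Write $q(s,t)=\sum_{i,j=0}^d c_{ij}s^it^j$, and assume that $q\neq0$. Choose $(a,b)$ to maximize $|c_{ab}|\,6^{a^2+b^2}$, and put $s=6^{2a}$ and $t=6^{2b}$. For all $i,j$,
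$$
\frac{|c_{ij}|\,s^it^j}{|c_{ab}|\,s^at^b}
\le 6^{a^2+b^2-i^2-j^2}\cdot 6^{2a(i-a)+2b(j-b)}
=6^{-(i-a)^2-(j-b)^2}. \tag{3.1}
$$
The sum of these ratios over $(i,j)\ne(a,b)$ is at most
$$
\Bigl(\sum_{k\in\mathbb Z}6^{-|k|}\Bigr)^2-1=\Bigl(\frac75\Bigr)^2-1<1 .
$$
So at each of the four points $(\pm s,\pm t)$, the polynomial $q$ has the sign of its term $c_{ab}(\pm s)^a(\pm t)^b$. The product of the four values of this term is $(c_{ab}s^at^b)^4>0$. ∎

## 4 From the hypercube to the integers

We now describe how to replace the input of a halfspace by a single integer.

**Definition 4.1.** A *sign family of degree $d$ and range $N$* for a Boolean function $f$ is a collection of probability distributions $\mu_z$ on the domain of $f$, for $z=\pm1,\dots,\pm N$, such that:

1. $f=\operatorname{sgn}z$ on the support of $\mu_z$;
2. for every polynomial $p$ of degree at most $d$, the map $z\mapsto\mathbf E_{\mu_z}[p]$ agrees with a polynomial of degree at most $d$.

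**Lemma 4.2.** *If $f$ has a sign family of degree $d$ and range at least $36^d$, then $\deg_\pm(f\wedge f)>d$.*

*Proof.* Suppose that $p(x,y)$ has degree at most $d$ and sign-represents $f\wedge f$. Put
$$
q(s,t)=\mathbf E_{x\sim\mu_s,\;y\sim\mu_t}[\,p(x,y)\,],
$$
with $x$ and $y$ independent. Applying property 2 to each monomial of $p$ shows that $q$ agrees with a polynomial of degree at most $d$ in each variable. By property 1, $q(s,t)$ is negative when $s,t<0$ and positive in the other three cases. This contradicts Theorem 3.1. ∎

To construct a sign family, we let one block of variables determine the residue of $z$, and let a second block supply the missing multiple of the modulus.

**Lemma 4.3.** *Let $M\ge2$ be an integer and $\ell\colon\{0,1\}^m\to\mathbb Z$ an affine function with $-rM\le\ell\le0$. Let $f$ be a Boolean function on $\{0,1\}^m\times\{0,1\}^r$ such that*
$$
f(u,v)=\operatorname{sgn}\bigl(\ell(u)+M|v|\bigr)\qquad\text{whenever }\ell(u)+M|v|\neq0 .
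$$
*Suppose that for every integer $z$, the set $\{u:\ell(u)\equiv z \pmod M\}$ supports a $d$-wise uniform distribution $\nu_z$. Then $f$ has a sign family of degree $d$ and range $M-1$.*

*Proof.* Let $0<|z|<M$, and draw $u\sim\nu_z$. The number $h=(z-\ell(u))/M$ is an integer strictly between $-1$ and $r+1$. Draw $v$ uniformly among the strings of weight $h$, and let $\mu_z$ be the distribution of $(u,v)$. Then $\ell(u)+M|v|=z$, which gives property 1.

For $p$ of degree at most $d$, Fact 2.1 gives
$$
\mathbf E_{\mu_z}[p]=\mathbf E_{u\sim\nu_z}\Bigl[P\Bigl(u,\frac{z-\ell(u)}M\Bigr)\Bigr].
$$
The expression in brackets is a polynomial in $(u,z)$ of total degree at most $d$. We may therefore replace $\nu_z$ by the uniform distribution, which does not depend on $z$. The result is a polynomial in $z$ of degree at most $d$. ∎

## 5 Intersections of halfspaces

### 5.1 Lower bounds

*Proof of the lower bound in Theorem 1.1.* Pass to $0/1$ variables. Let $u=(u_1,\dots,u_{n-1})$ be the first $n-1$ rows of the input, and let $v$ be the last row. Put $M=2^{n-1}$ and
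$$
\ell(u)=\sum_{i=1}^{n-1}2^{i-1}|u_i|-nM+\lfloor n/2\rfloor .
$$
The sum over $i$ lies between $0$ and $n(M-1)$, so $-nM\le\ell\le0$. Direct substitution gives
$$
1+\sum_{i,j}2^ix_{ij}=4\bigl(\ell(u)+M|v|\bigr)+c,
$$
where $c=1$ for even $n$ and $c=3$ for odd $n$. Thus $f_n$ has the form required in Lemma 4.3, with $r=n$.

We claim that the uniform distribution on $\{u:\ell(u)\equiv z\pmod M\}$ is $(n-1)$-wise uniform. Fix a set $S$ of at most $n-1$ coordinates of $u$. Each row has $n$ entries, so we can mark one coordinate outside $S$ in each row. The marked coordinates have coefficients $1,2,4,\dots,M/2$ in $\ell$. By uniqueness of binary expansion, every assignment to the unmarked coordinates has exactly one extension with $\ell(u)\equiv z\pmod M$. Hence the unmarked coordinates, which include $S$, are uniformly distributed.

By Lemma 4.3,
$$
f_n\text{ has a sign family of degree }d\text{ and range }2^{n-1}-1,\text{ for every }d\le n-1. \tag{5.1}
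$$
For $d=\lfloor(n-1)/6\rfloor$ we have $36^d<2^{n-1}$. Lemma 4.2 now gives $\deg_\pm(f_n\wedge f_n)\ge d+1\ge n/6$. ∎

*Proof of the lower bound in Theorem 1.2.* Put $N=\lfloor n/2\rfloor$, and let $\mu_z$ be uniform on the strings in $\{0,1\}^n$ of weight $N+z$. By Fact 2.1, these distributions form a sign family for $\mathrm{MAJ}_n$ of range $N$ and of every degree. Apply Lemma 4.2 with $d=\lfloor\log_{36}N\rfloor$. ∎

### 5.2 Upper bounds

For completeness we include the construction of Beigel, Reingold, and Spielman [3], which is based on Newman's polynomials [12].

**Proposition 5.1.** *Let $f=\operatorname{sgn}L$, where $L$ is affine and takes odd integer values in $[-2^k,2^k]$, with $k\geq1$. Then $\deg_\pm(f\wedge f)\le4k$.*

*Proof.* The polynomial $A(t)=\prod_{i=1}^k(t+2^i)^2$ is positive at odd integers. Put $\rho(t)=A(t)/A(-t)$. For odd $t\in[1,2^k]$, each factor $(t+2^i)^2/(t-2^i)^2$ is at least $1$, and a factor with $2^{i-1}\le t\le2^i$ is at least $9$. So $\rho(t)\ge9$ and $0<\rho(-t)\le1/9$. It follows that $\rho(L(x))+\rho(L(y))-1$ has the sign of $f(x)\wedge f(y)$. Multiplying by $A(-L(x))A(-L(y))>0$ gives a polynomial of degree at most $4k$. ∎

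For $f_n$, take the defining linear form and $k=n+1+\lceil\log n\rceil$. For $\mathrm{MAJ}_n$, take $L=2\sum x_i-1$ and $k=2+\lceil\log n\rceil$. This completes the proofs of Theorems 1.1 and 1.2.

## 6 Additional results

### 6.1 A halfspace and a majority function

Here we repeat the argument of Theorem 3.1 in one variable, with a larger base.

*Proof of Theorem 1.3.* Put $m=\lceil\sqrt n\rceil$ and $g=\mathrm{MAJ}_m$. Let $L$ be the linear form that defines $f_n$. For large $C$, the function $L(x)+C(1+g(y))$ sign-represents $f_n\wedge g$ and is a polynomial of degree at most $m$. This proves the upper bound.

Put $B=3^{m+1}$, and let $d$ be the largest integer with $d<m/2$ and $B^{2d}<2^{n-1}$. Then $d=\Theta(\sqrt n)$. Suppose that $p(x,y)$ has degree at most $d$ and sign-represents $f_n\wedge g$. Averaging over the sign family (5.1) gives
$$
q(s,y)=\mathbf E_{x\sim\mu_s}[p(x,y)]=\sum_{i=0}^d s^i c_i(y),
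$$
where the $c_i$ are polynomials on $\{0,1\}^m$ of degree at most $d$, not all zero.

Choose $a$ to maximize $\|c_a\|_\infty B^{a^2}$, scale $p$ so that $\|c_a\|_\infty=1$, and put $s=B^{2a}$. As in (3.1), we have $\|c_i\|_\infty s^{i-a}\le B^{-(i-a)^2}$. Hence both of the numbers
$$
\frac{q(s,y)}{s^a},\qquad\frac{q(-s,y)}{(-s)^a}
$$
are within $\eta=2/(B-1)$ of $c_a(y)$. They have opposite signs throughout $g^{-1}(-1)$ if $a$ is even, and throughout $g^{-1}(+1)$ if $a$ is odd. So $|c_a|\le\eta$ on one of these two sets.

After complementing the variables of $c_a$ if necessary, we have $|c_a(y)|\le\eta$ whenever $|y|\le d$. By Möbius inversion, the coefficient of $\prod_{j\in S}y_j$ in $c_a$ is at most $2^{|S|}\eta$ in absolute value. Summing over $S$ gives $\|c_a\|_\infty\le3^m\eta<1$, a contradiction. ∎

### 6.2 A linear lower bound

Theorem 1.4 requires only a more economical function $\ell$ in Lemma 4.3. We follow the plan of [17], which is to choose weights with small Fourier coefficients. The first lemma below is a variant of the construction of Ajtai et al. [1]. Write $\operatorname{dist}(t)$ for the distance from $t$ to the nearest integer.

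**Lemma 6.1.** *Let $M=2^k$, where $k\ge1$. In time polynomial in $k$, one can construct a list of at most $65k$ integers in $[0,M)$ such that, for every integer $a\not\equiv0\pmod M$, at least $k$ entries $w$ of the list satisfy $\operatorname{dist}(aw/M)\ge1/8$.*

*Proof.* Take the primes in increasing order until their product $Q$ first reaches $M^2$. By Euclid's argument the last prime is at most $M^2$, so $Q\le M^4$. At most $2k$ primes are used, so by Chebyshev's bound each has size $k^{O(1)}$.

For each of these primes $p$, we build a list of residues $s\in\{0,\dots,p-1\}$. For $b=1,\dots,p-1$, let $n(b)$ count the entries chosen so far with $\operatorname{dist}(bs/p)\ge1/4$, and put $\Phi=\sum_b2^{-n(b)}$. For a fixed $b$, at least $\lfloor p/2\rfloor\ge p/3$ residues $s$ qualify. So appending a uniformly random $s$ multiplies $\Phi$ by at most $5/6$ in expectation. We append the best $s$, and do this $8\lceil\log p\rceil$ times. Since $(5/6)^4<1/2$, we end with $\Phi\le1/p$. Thus $n(b)\ge\log p$ for every $b$.

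Output $\lfloor Ms/p\rfloor$ for each prime $p$ and each $s$ on its list, together with $k$ copies of $1$. This makes at most $16\log Q+k\le65k$ entries.

We may assume that $0<|a|\le M/2$. If $|a|\ge M/8$, the copies of $1$ suffice. Otherwise, the chosen primes that do not divide $a$ have product at least $Q/|a|\ge M$. So at least $k$ pairs $(p,s)$ satisfy $\operatorname{dist}(as/p)\ge1/4$. Finally, $a\lfloor Ms/p\rfloor/M$ differs from $as/p$ by at most $|a|/M<1/8$. ∎

Repeat each entry $20$ times to obtain $w=(w_1,\dots,w_m)$, where $m\le1300k$. The next proof uses the standard separating hyperplane test for the support of a $d$-wise uniform distribution; compare [2].

**Lemma 6.2.** *Let $c>0$ be a small enough absolute constant, let $k$ be large, and put $d=\lfloor ck\rfloor$. For every integer $z$, the set $X=\{u\in\{0,1\}^m:\langle w,u\rangle\equiv z\pmod M\}$ supports a $d$-wise uniform distribution.*

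*Proof.* Put $\chi_S(u)=(-1)^{\sum_{j\in S}u_j}$ and $\omega=e^{2\pi i/M}$. All expectations are over uniform $u$. For $a\not\equiv0\pmod M$ and $|S|\le2d\le 2k$,
$$
\bigl|\mathbf E[\chi_S(u)\,\omega^{a\langle w,u\rangle}]\bigr|
\le\prod_{j\notin S}|\cos(\pi aw_j/M)|
\le\cos(\pi/8)^{18k}\le M^{-2}.
$$
Since $M\mathbf 1_X(u)=\sum_{a=0}^{M-1}\omega^{a(\langle w,u\rangle-z)}$, it follows that
$$
\bigl|\mathbf E[M\mathbf 1_X\chi_S]-\mathbf E[\chi_S]\bigr|<1/M,\qquad|S|\le2d. \tag{6.1}
$$
In particular, $X$ is nonempty.

If the lemma fails, then the origin lies outside the convex hull of the vectors $(\chi_S(u))_{1\le|S|\le d}$, $u\in X$. So some $g=\sum_{1\le|S|\le d}\gamma_S\chi_S$ is positive on $X$. Scale $g$ so that $\max_S|\gamma_S|=1$, with the maximum attained at $S=T$, and put $G=(1-\gamma_T\chi_T)g$. Then $G\ge0$ on $X$ and $\mathbf E[G]=-1$.

Moreover, $G$ is a combination of characters $\chi_S$ with $|S|\le2d$. The absolute values of its coefficients sum to at most $2K$, where $K=\sum_{i\le d}\binom mi$. By (6.1),
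$$
0\le\mathbf E[M\mathbf 1_XG]\le-1+2K/M .
$$
But $K\le(1300ek/d)^d<M/2$ for small $c$ and large $k$, a contradiction. ∎

*Proof of Theorem 1.4.* Let $n$ be large, put $k=\lfloor n/2600\rfloor$, and assume that $c\le1/6$. Define
$$
h_n(u,v)=\operatorname{sgn}\Bigl(\frac12-\langle w,u\rangle+M|v|\Bigr),\qquad u,v\in\{0,1\}^m,
$$
with dummy variables added to bring the total to $n$. Apply Lemma 4.3 with $\ell(u)=-\langle w,u\rangle$ and $r=m$, using the distributions from Lemma 6.2. This gives a sign family of degree $d$ and range $M-1\ge36^d$. By Lemma 4.2, $\deg_\pm(h_n\wedge h_n)>d=\Omega(n)$. ∎
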